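\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\title[Coupled-drift equations in bounded and periodic media]
{Solvability and rigidity for coupled-drift Monge--Amp\`ere equations in bounded and periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider entire convex solutions of
\[
 \det D^2u=\exp\{-a\cdot Du+b\cdot x+V(x)\}.
\]
For \(a\neq0\) and every bounded measurable \(V\), we show that an Alexandrov solution exists if and only if \(a\cdot b>0\). For smooth periodic \(V\), we show that a solution is the sum of a quadratic polynomial and a periodic function if and only if its gradient image contains a line in the direction \(b\). In particular, every solution of superlinear growth has this form. The first result extends L.~Wang's criterion for constant \(V\). The second removes the bounded-remainder hypothesis from his rigidity theorem.
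\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the coupled-drift Monge--Amp\`ere equation
\begin{equation}\label{eq:main}
 \det D^2u=\exp\{-a\cdot Du+b\cdot x+V(x)\},\qquad x\in\R^n,
\end{equation}
where \(n\ge1\), \(a,b\in\R^n\) and \(V\in L^\infty(\R^n)\). Any additive constant in the exponent is absorbed into \(V\). An \emph{entire solution} is a convex function \(u:\R^n\to\R\) whose Monge--Amp\`ere measure \(\mu_u\) has the right-hand side of \eqref{eq:main} as its density.

When \(a=b=0\) and \(V\) is constant, entire solutions are quadratic by the theorem of J\"orgens, Calabi and Pogorelov \cite{J,Cal,P}. For periodic \(V\) they are quadratic up to a periodic function. This is due to Caffarelli and Li \cite{CL}, and was extended to rough data by Li--Lu \cite{LL} and Jin--Li--Tran--Tu \cite{JLTT}. Chou and Wang \cite{CW} constructed entire solutions for every bounded \(V\).

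With drift and constant \(V\), equation \eqref{eq:main} describes spacelike Lagrangian translating solitons in pseudo-Euclidean space. Suppose that \(a\ne0\). Smooth entire solutions were ruled out by Li and Xu \cite{LX} for \(b=0\), by Wu and Xu for \(a\cdot b<0\), and by Song, Wu and Xu for \(a\cdot b=0\) in the plane; see \cite[Section~1]{W} for the last two references. Wang \cite[Theorem~1.1]{W} settled the case \(a\cdot b=0\) in all dimensions and gave explicit solutions for \(a\cdot b>0\). His nonexistence proof differentiates the equation twice and depends on \(V\) being constant. Our first result shows that the threshold is the same in every bounded medium.

\begin{thm}\label{thm:solv}
Let \(a\neq0\), \(b\in\R^n\) and \(V\in L^\infty(\R^n)\). Then \eqref{eq:main} has an entire solution if and only if \(a\cdot b>0\).
\end{thm}

No continuity or smallness of \(V\) is required, and the nonexistence statement is new even for smooth periodic \(V\). It fails if \(V\) is allowed to grow logarithmically (Remark~\ref{rem:log}). The main tool is the inequality
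\[
 u(x+sa)+u(x-sa)-2u(x)\le (a\cdot b)s^2+C|s|,
\]
valid for all entire solutions with \(C=C(n,\|V\|_\infty)\). We obtain it by viewing \(u\) as a travelling wave of a parabolic equation and rescaling time, in the manner of Aronson--B\'enilan \cite{AB} and B\'enilan--Crandall \cite{BC}. In the null case we combine it with a shear, a variant of Caffarelli's localization argument \cite{C1}.

Now let \(V\in C^\infty(\T^n)\). By \cite[Theorem~1.2]{W}, for each \(A=A^\top>0\) there is exactly one pair \((\psi_A,c_A)\in C^\infty(\T^n)\times\R\) with \(\int_{\T^n}\psi_A=0\) and
\begin{equation}\label{eq:cell}
 \det(A+D^2\psi_A)=\exp\{-a\cdot D\psi_A+V-c_A\},\qquad A+D^2\psi_A>0.
\end{equation}
Wang \cite[Theorem~1.3]{W} proved that a solution of the form \(\frac12x^\top Ax+o(|x|^2)\) has \(Aa=b\). He identified the solution under the further assumption that it differs from a quadratic polynomial by a bounded function. Some hypothesis is needed: for constant \(V\) and \(a\cdot b>0\), he also found non-quadratic solutions. Our second result gives the exact condition.

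\begin{thm}\label{thm:liouville}
Let \(a,b\in\R^n\) and \(V\in C^\infty(\T^n)\). For an entire solution \(u\) of \eqref{eq:main}, the following are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] \(Du(\R^n)\) contains \(p+\R b\) for some \(p\in\R^n\).
\item[\textnormal{(ii)}] \(Du(\R^n)=\R^n\), that is, \(u(x)/|x|\to\infty\) as \(|x|\to\infty\).
\item[\textnormal{(iii)}] There are \(A=A^\top>0\), \(\ell\in\R^n\) and \(C\in\R\) with \(Aa=b\), \(a\cdot\ell=c_A\) and
\[
 u(x)=\tfrac12x^\top Ax+\ell\cdot x+\psi_A(x)+C .
\]
\end{enumerate}
\end{thm}

Condition (i) is automatic when \(b=0\), so the theorem contains that of Caffarelli and Li for smooth data. For constant \(V\) it says that every superlinear solution is a quadratic polynomial. Earlier rigidity results in that case impose hypotheses such as completeness of the induced metric or conditions on the Hessian; see \cite{HX,XL} and \cite[Section~1]{W}.

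From \cite{CL} we take the use of lattice differences as subsolutions, and the identification of their suprema by the weak Harnack inequality. The new difficulty is that \(a\cdot Du-b\cdot x\), and hence \(\det D^2u\), is not known to be bounded. This quantity is the time derivative of the travelling wave, which is assumed bounded in parabolic Liouville theorems such as \cite{GH}. We bound it by applying the inequality above to both \(u\) and its Legendre transform, and then using an induction on scales.

Two questions are not settled here. We do not prove existence for \(a=0\), \(b\neq0\) and nonconstant \(V\), and we do not classify the solutions that violate (i).

Section~\ref{sec:bounded} proves nonexistence. Section~\ref{sec:sections} develops the geometry of sections, and Section~\ref{sec:periodic} proves Theorem~\ref{thm:liouville}. Section~\ref{sec:exist} uses these estimates to complete the proof of Theorem~\ref{thm:solv}.

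\section{The bounded-medium equation}\label{sec:bounded}

Throughout, \(|V|\le K\). We set \(w=a\cdot Du-b\cdot x\) and
\[
 U(x,t)=u(x+ta)-t\,b\cdot x-\tfrac12t^2a\cdot b .
\]
The symbols \(D\) and \(D^2\) refer to \(x\) only. Then \(U_t(x,t)=w(x+ta)\), and \eqref{eq:main} becomes
\begin{equation}\label{eq:par}
 \det D^2U=\exp\{V(x+ta)-U_t\}.
\end{equation}
We write \(\delta_s^2F(t)=F(t+s)+F(t-s)-2F(t)\) for second differences in time.

We use the following results of Caffarelli \cite{C1,C2,C3}; see also \cite[Chapter~4]{F}. Suppose that \(\mu_v\) has a density locally bounded between positive constants. Then the contact set of \(v\) with a supporting plane is a single point or has no extreme point in the domain. If \(v\) is strictly convex, it is locally \(C^{1,\gamma}\), and it is locally \(C^{2,\gamma}\) when the density is \(C^\gamma\). In a section of height one lying between two balls, the interior estimates depend only on \(n\), the radii and the corresponding bounds for the density.

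An entire solution is not affine on any line, because \(\mu_u\ne0\). It is therefore strictly convex and \(C^1\), and it is smooth if \(V\) is smooth.

\begin{lem}\label{lem:touch}
Let \(v_1,v_2\) be convex near \(x_0\), with \(v_1\) strictly convex. If \(\mu_{v_1}\ge\alpha_1\,dx\) and \(\mu_{v_2}\le\alpha_2\,dx\) near \(x_0\) for constants \(\alpha_1>\alpha_2\), then \(v_1-v_2\) has no local maximum at \(x_0\).
\end{lem}

\begin{proof}
Otherwise we may assume \(0\le v_1\le v_2\) near \(x_0\) and \(v_2(x_0)=0\). Choose \(\theta<1\) with \(\theta^n\alpha_1>\alpha_2\). Since \(\theta v_1<v_2\) away from \(x_0\), for small \(\eps>0\) the set \(E=\{v_2<\theta v_1+\eps\}\) is a small neighborhood of \(x_0\). Then \(\partial(\theta v_1)(E)\subset\partial v_2(E)\), so \(\theta^n\alpha_1\le\alpha_2\), a contradiction.
\end{proof}

The next estimate will also be applied to the Legendre transform, so we allow a general domain. A function is of \emph{Legendre type} on an open convex set \(\mathcal O\) if it is strictly convex and \(C^1\) there and its gradient blows up at every point of \(\partial\mathcal O\). Its lower semicontinuous extension to \(\overline{\mathcal O}\) has no subgradient on \(\partial\mathcal O\) \cite[Theorem~26.1]{R}.

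\begin{prop}\label{prop:three}
Let \(u\) be of Legendre type on \(\mathcal O\), where \(\mathcal O+\R a=\mathcal O\). Suppose that \(\mu_u=e^{V-w}dx\) in \(\mathcal O\) with \(\osc V\le2K\), and put \(C_0=4K+2n\log2\). Then, for \(x\in\mathcal O\) and \(s\in\R\),
\begin{equation}\label{eq:three}
 u(x+sa)+u(x-sa)-2u(x)\le(a\cdot b)s^2+C_0|s| .
\end{equation}
Equivalently, \(\delta_s^2U\le C_0|s|\).
\end{prop}

\begin{proof}
Fix \(s>0\). Translating \(u\) and subtracting an affine function only translates \(V\) and adds a constant to it. We may therefore assume that \(0\in\mathcal O\), \(u(0)=0\), \(Du(0)=0\), and prove \eqref{eq:three} at \(x=-sa\). By strict convexity, \(u\ge\gamma|x|-C\) for some \(\gamma>0\).

Let \(C_1>C_0\), and choose \(\theta\in(0,1)\) so close to \(1\) that
\[
 2s(1-\theta)|b|<\gamma,\qquad \theta^{2n}2^{-n}e^{C_1/2-2K}>1 .
\]
On \(\overline{\mathcal O}\times[0,s]\) consider the upper semicontinuous function
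\begin{align*}
 \Phi(x,t)&=U(\theta x,-2t)-2U(x,-t)-C_1t\\
 &=u(\theta x-2ta)-2u(x-ta)-2t(1-\theta)b\cdot x-t^2a\cdot b-C_1t .
\end{align*}
The point \(\theta x-2ta\) equals \(\theta(x-ta)+(1-\theta)y\), with \(y\) in a bounded segment of \(\R a\). Hence \(u(\theta x-2ta)\le\theta u(x-ta)+C\), and \(\Phi\to-\infty\) as \(|x|\to\infty\). Also \(\Phi(x,0)=u(\theta x)-2u(x)\le0\).

Suppose that \(\Phi\) has a positive maximum at \((\bar x,\bar t)\), so \(\bar t>0\). The function \(U(\theta\,\cdot,-2\bar t)\) is differentiable at \(\bar x\), so \(U(\cdot,-\bar t)\) has a subgradient there. Thus \(\bar x\in\mathcal O\). Now \(\Phi_t(\bar x,\bar t)\ge0\) gives
\[
 U_t(\bar x,-\bar t)-U_t(\theta\bar x,-2\bar t)\ge C_1/2 .
\]
By \eqref{eq:par}, the continuity of \(U_t\) and the choice of \(\theta\), the functions \(v_1=U(\theta\,\cdot,-2\bar t)\) and \(v_2=2U(\cdot,-\bar t)\) satisfy the hypotheses of Lemma~\ref{lem:touch} at \(\bar x\). This is impossible. Hence \(\Phi(0,s)\le0\), and we let \(C_1\downarrow C_0\).
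\end{proof}

\begin{prop}\label{prop:nonex}
If \(a\ne0\) and \(a\cdot b\le0\), then \eqref{eq:main} has no entire solution.
\end{prop}

\begin{proof}
Suppose that \(u\) is one. The left side of \eqref{eq:three} is nonnegative, so letting \(s\to\infty\) forces \(a\cdot b=0\). By convexity, \(u(\pm sa)/s\to\sup(\pm a\cdot Du)\) as \(s\to\infty\). Thus \eqref{eq:three} and strict convexity give
\[
 0<\omega:=\osc(a\cdot Du)\le C_0 .
\]
Consequently \(\mu_u=e^{b\cdot x+W}dx\) with \(\osc W\le K_1:=2K+C_0\). Fix \(M>0\) with \((1+M)^2>2^ne^{K_1}\), and let \(\eps>0\). Move the origin to a point where \(a\cdot Du\) is within \(\eps\) of its infimum, and subtract the tangent plane there. The bound on \(\osc W\) persists, and
\[
 u\ge u(0)=0,\qquad a\cdot Du\ge-\eps,\qquad \sup a\cdot Du\ge\omega-\eps .
\]

For \(t>0\) put \(h=u(ta)\), \(p=Du(ta)\) and \(S=\{u\le h\}\). The set \(S\) is compact, \(p\cdot a>0\), and
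\[
 \lambda(x)=t-\frac{p\cdot x}{p\cdot a}\ge0\quad\text{on }S .
\]
The affine map \(Tx=x-M\lambda(x)a\) has Jacobian \(1+M\), and \(b\cdot Tx=b\cdot x\) because \(a\cdot b=0\). Therefore \(v=u\circ T-\eps M\lambda\) has Monge--Amp\`ere density \((1+M)^2e^{b\cdot x+W(Tx)}\). By Lemma~\ref{lem:touch}, \(v-2u\) attains its maximum over \(S\) on \(\partial S\).

Since \(a\cdot Du\ge-\eps\), we have \(v\le u\) on \(S\). It follows that
\[
 -\eps Mt\le v(0)-2u(0)\le\max_{\partial S}(v-2u)\le-h .
\]
So \(u(ta)\le\eps Mt\) for all \(t>0\), and \(\omega-\eps\le\eps M\). This is false for small \(\eps\).
\end{proof}

\begin{rem}\label{rem:log}
Take \(a=e_n\), \(b=0\) and \(V=-\log(1+x_n^2)\). If \(\chi'(r)=\log(\frac\pi2+\arctan r)\), then \(\frac12|x'|^2+\chi(x_n)\) is an entire solution.
\end{rem}

\section{Sections and a local maximum principle}\label{sec:sections}

In this section \(V\) is smooth and bounded, and \(u\) is an entire solution satisfying condition (i) of Theorem~\ref{thm:liouville}. The constants \(c,C>0\) are \emph{universal}: they depend only on \(n\) and \(K\). We write \(\avg_E\) for the Lebesgue average over \(E\).

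The set \(\Omega=Du(\R^n)\) is the interior of the domain of the Legendre transform \(u^*\), which is of Legendre type on \(\Omega\) \cite[Theorem~26.5]{R}. Since \(\Omega\) is open and convex, (i) gives \(\Omega+\R b=\Omega\). On \(\Omega\),
\[
 \det D^2u^*=\exp\{-b\cdot Du^*+a\cdot p-V(Du^*)\},
\]
and the Legendre transform of \(U(\cdot,t)\) is
\[
 U^*(p,t)=u^*(p+tb)-t\,a\cdot p-\tfrac12t^2a\cdot b .
\]
So Proposition~\ref{prop:three} applies to \(u^*\), with \(a\) and \(b\) interchanged. Both \(F=U\) on \(\R^n\times\R\) and \(F=U^*\) on \(\Omega\times\R\) therefore satisfy
\begin{equation}\label{eq:class}
 |F_t+\log\det D^2F|\le K,\qquad \delta_s^2F\le C_0|s| .
\end{equation}

For \(z=(x,t)\) and \(h>0\), define
\begin{gather*}
 \phi_z(\xi)=U(x+\xi,t)-U(z)-DU(z)\cdot\xi,\qquad S_h(z)=\{\phi_z<h\},\\
 Q_h(z)=z+S_h(z)\times(-h,h),\qquad \sigma_h(z)=2\log|S_h(z)|-n\log h .
\end{gather*}
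By John's lemma there is a linear map \(T\) such that \(T^{-1}S_h(z)\) has volume one and lies between concentric balls of radii \(c\) and \(C\). To \emph{normalize at} \((z,h)\) is to replace \(U\) by
\[
 \widetilde U(y,\tau)=\frac{U(x+Ty,t+h\tau)-U(z)-DU(z)\cdot Ty}{h}-\sigma_h(z)\,\tau .
\]
The functions \(\widetilde U\) and \(\widetilde U^*\) again satisfy \eqref{eq:class}, and the domain of \(\widetilde U^*\) is again independent of time. Nothing else is used in this section, so we drop the tildes.

\begin{lem}\label{lem:norm}
Normalize at \((z,h)\), and put \(\phi=U(\cdot,0)\) and \(S=\{\phi<1\}\). Then
\begin{enumerate}
\item[\textnormal{(a)}] \(B_c\subset S\subset B_C\);
\item[\textnormal{(b)}] \(\frac12\phi(x)-C\le U(x,t)\le2\phi(x)+C\) for \(x\in\R^n\) and \(|t|\le2\);
\item[\textnormal{(c)}] \(\phi(\lambda x)\le C_\lambda\phi(x)\) for \(x\in\R^n\) and \(\lambda\in\R\), with \(C_\lambda=C_\lambda(n,K)\).
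\end{enumerate}
In particular, \(|U|+|DU|\le C_R\) on \(B_R\times[-2,2]\) for every \(R\).
\end{lem}

\begin{proof}
The function \(\Gamma_t(x,p)=U(x,t)+U^*(p,t)-x\cdot p\) is nonnegative, and \(\delta_s^2\Gamma\le2C_0|s|\). Hence
\begin{equation}\label{eq:gap}
 \Gamma_{t+s}\le2\Gamma_t+2C_0|s|\qquad\text{for all }s,t\in\R .
\end{equation}
Let \(m(t)=\min U(\cdot,t)=-U^*(0,t)\). By \eqref{eq:class} for \(U^*\) at \(p=0\), and for \(U\) at the minimum point, \(|\delta_s^2m|\le C_0|s|\).

The function \(g(t)=m(t)-tm(1)\) vanishes at \(0\) and \(1\). At a point \(t\) where \(|g|\) is largest on \([0,1]\), take \(s=\min\{t,1-t\}\); this gives \(|g(t)|\le C_0/2\). Second differences centered at \(1\) and \(0\) then give \(|g|\le C\) on \([-2,2]\). Since \(\Gamma_t(x,0)=U(x,t)-m(t)\), applying \eqref{eq:gap} in both directions yields
\begin{equation}\label{eq:pre}
 \tfrac12\phi(x)-C\le U(x,t)-tm(1)\le2\phi(x)+C,\qquad|t|\le2 .
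\end{equation}

Let \(v\) be smooth and convex on a bounded open convex set \(Z\), with \(\osc_Zv\le C\). Let \(Z'\) be the John ellipsoid of \(Z\), shrunk by the factor \(\frac12\) about its center. The interior gradient bound gives \(|Dv(Z')|\le C/|Z|\), so by Jensen's inequality
\begin{equation}\label{eq:jensen}
 \avg_{Z'}\log\det D^2v\le\log\frac{|Dv(Z')|}{|Z'|}\le C-2\log|Z| .
\end{equation}
Apply this to \(U(\cdot,t)\) on \(Z=S\), and integrate \eqref{eq:class} over \(0\le t\le1\). With \eqref{eq:pre} we get
\[
 m(1)+C\ge\avg_{Z'}\bigl(U(\cdot,1)-U(\cdot,0)\bigr)\ge-C .
\]

Next let \(Z\) be the interior of the polar body \(S^\circ\). Outside \(S\), the function \(\phi\) dominates the gauge of \(S\). Hence \(0\le\phi^*\le1\) on \(Z\), and \(Z\subset\Omega\). By \eqref{eq:gap}, for \(p\in Z\) and \(0\le t\le1\),
\[
 0\le U^*(p,t)+U(0,t)=\Gamma_t(0,p)\le C .
\]
So \eqref{eq:jensen} applies to \(U^*(\cdot,t)\) as well. Since \(U(0,1)\ge m(1)\),
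\[
 C-m(1)\ge\avg_{Z'}\bigl(U^*(\cdot,1)-U^*(\cdot,0)\bigr)\ge2\log|S^\circ|-C .
\]
The two estimates give \(|S^\circ|\le C\). Now \(S\subset B_C\), so \(S^\circ\) contains \(B_{1/C}\). It also contains a point of norm \(1/d\), where \(d=\operatorname{dist}(0,\partial S)\le C\). Thus \(|S^\circ|\ge c/d\ge c\). We conclude that \(d\ge c\) and \(|m(1)|\le C\), which proves (a) and (b).

Since (a) holds at all points and heights, there is a universal \(\eps\in(0,1)\) with \(\phi_{z'}(-\eps\xi)\le\phi_{z'}(\xi)\) for all \(z'\) and \(\xi\). Let \(g(r)=\phi(rx)\) and \(r_0=1-\eps/4\). Taking \(z'=(r_0x,0)\) and \(\xi=-r_0x\), we find
\[
 g(1+\eps/2)\le g((1+\eps)r_0)\le(1+\eps)r_0g'(r_0)\le8\eps^{-1}g(1).
\]
Iterating, and using \(\phi(-\eps x)\le\phi(x)\), gives (c). The last assertion follows from (a)--(c) and convexity.
\end{proof}

\begin{lem}\label{lem:engulf}
There is a universal \(\kappa>1\) such that \(z'\in Q_h(z)\) implies
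\[
 Q_h(z)\subset Q_{\kappa h}(z'),\qquad Q_h(z')\subset Q_{\kappa h}(z).
\]
\end{lem}

\begin{proof}
Normalize at \((z,h)\). The bounds for \(U\) and \(DU\) give \(Q_h(z)\subset Q_{Ch}(z')\). In particular \(z\in Q_{Ch}(z')\), so the same statement gives \(Q_{Ch}(z')\subset Q_{C^2h}(z)\).
\end{proof}

Let \(L=\partial_t+U^{ij}\partial_{ij}\), where \((U^{ij})=(D^2U)^{-1}\). Normalization multiplies \(L\) by a positive constant. The next proof follows the scheme of Krylov--Safonov \cite{KS} and Caffarelli--Guti\'errez \cite{CG}. It uses the parabolic contact map of \cite{T}, with the potential itself as a sliding test function, as in \cite{Le}. No bound on \(\det D^2U\) is needed.

\begin{prop}\label{prop:lmp}
If \(f\) is smooth and \(Lf\ge0\) in \(\R^{n+1}\), then \(f(z)\le C\avg_{Q_h(z)}f_+\) for all \(z\) and \(h\).
\end{prop}

\begin{proof}
Put \(\beta=\kappa^{n+1}\). We first show that
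\begin{equation}\label{eq:growth}
 f(z)>0\ \text{ and }\ f\le\beta f(z)\text{ in }Q_r(z)\quad\Longrightarrow\quad\avg_{Q_r(z)}f_+\ge cf(z).
\end{equation}
By Lemma~\ref{lem:norm} there are universal \(c_1>0\) and \(C_1\ge1\) such that every normalized \(U\) satisfies
\[
 U(x,t)-p\cdot x\ge\tfrac14\phi(x)-C_1\qquad\text{for }|p|\le c_1,\ 0\le t\le1 .
\]
Set \(M=(4\beta+1)C_1\). Normalize at \((z,r/4M)\), so that \(Q_r(z)\) becomes \(Q_{4M}(0)\), and multiply \(f\) by a constant so that \(f(0)=4C_1\). Let
\[
 \Psi=U+Mt-f\quad\text{on }\overline{S_{4M}(0)}\times[0,1].
\]
For \(|p|\le c_1\), we have \(\Psi-p\cdot x\ge0\) on the lateral boundary and at \(t=1\), while \(\Psi(0,0)=-4C_1\).

Given \(q\in(-4C_1,-2C_1)\), take the largest \(t\) for which \(\min_x(\Psi-p\cdot x)\le q\). At a minimum point for this \(t\),
\[
 D\Psi=p,\quad\Psi-x\cdot D\Psi=q,\quad D^2\Psi\ge0,\quad\Psi_t\ge0,\quad f\ge C_1 .
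\]
Let \(E\) be the set where the last three inequalities hold. The map \((D\Psi,\Psi-x\cdot D\Psi)\) has Jacobian \(\Psi_t\det D^2\Psi\). On \(E\) we have \(0\le L\Psi\le U_t+n+M\). The arithmetic--geometric mean inequality and \eqref{eq:class} give
\[
 \Psi_t\det D^2\Psi\le(L\Psi)^{n+1}\det D^2U\le(U_t+n+M)^{n+1}e^{K-U_t}\le C\quad\text{on }E .
\]
The image of \(E\) contains \(B_{c_1}\times(-4C_1,-2C_1)\), so \(|E|\ge c\). Since \(|Q_{4M}(0)|\le C\), this proves \eqref{eq:growth}.

Now assume \(f(z)>0\), and put \(z_0=z\) and \(r_i=\kappa^{-i-1}h\). If \(f\le\beta f(z_i)\) in \(Q_{r_i}(z_i)\), stop. Otherwise choose \(z_{i+1}\in Q_{r_i}(z_i)\) with \(f(z_{i+1})>\beta f(z_i)\). By Lemma~\ref{lem:engulf}, the cylinders \(Q_{\kappa r_i}(z_i)\) decrease, so they all lie in \(Q_h(z)\). As \(f\) is bounded there, the process stops at some \(i\). By convexity and Lemma~\ref{lem:engulf},
\[
 |Q_{r_i}(z_i)|\ge\Bigl(\frac{r_i}{\kappa h}\Bigr)^{n+1}|Q_{\kappa h}(z_i)|\ge\beta^{-i-2}|Q_h(z)| .
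\]
Since \(f(z_i)\ge\beta^if(z)\), applying \eqref{eq:growth} at \(z_i\) finishes the proof.
\end{proof}

\section{The periodic Liouville theorem}\label{sec:periodic}

We keep the assumptions of Section~\ref{sec:sections}, and suppose in addition that \(V\) is \(j\Z^n\)-periodic for some integer \(j\ge1\). Universal constants do not depend on \(j\).

\subsection{A priori estimates}

For \(s\in\R\), let \(\mathcal P_s\) be the set of finitely supported probability measures on \(j\Z^n-sa\) with barycenter \(0\). Using the vertices of a lattice cube that contains \(sa\), we see that some element of \(\mathcal P_s\) is supported in \([-j,j]^n\). For \(\pi\in\mathcal P_s\), put
\[
 f_\pi(x,t)=\int U(x+\xi,t+s)\,d\pi(\xi)-U(x,t).
\]
Each translate \(U(x+\xi,t+s)\) occurring here solves \eqref{eq:par}. The concavity of \(\log\det\) and the convexity of \(U(\cdot,t+s)\) give, respectively,
\begin{equation}\label{eq:sub}
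 Lf_\pi\ge0,\qquad f_\pi(x,t)\ge U(x,t+s)-U(x,t).
\end{equation}
Lemma~\ref{lem:norm}(b) also gives, for \(z=(x,t)\) and \(s>0\),
\begin{equation}\label{eq:speed}
 |U(x,t+s)-U(x,t)-s\sigma_s(z)|\le Cs .
\end{equation}
Let \(\|\cdot\|_{z,h}\) be the norm with open unit ball \(S_h(z)\cap(-S_h(z))\), and put \(N_{z,h}=\sqrt h\,\|\cdot\|_{z,h}\). By Lemma~\ref{lem:norm}(a), the unit ball of \(N_{z,h}\) has volume comparable to \(e^{\sigma_h(z)/2}\).

\begin{lem}\label{lem:avg}
Let \(0\le s\le h\) and \(\pi\in\mathcal P_s\). If \(\|\xi\|_{z,h}\le1\) on the support of \(\pi\), then
\[
 f_\pi(z)\le s\sigma_h(z)+C\Bigl(s+\max_{\xi\in\operatorname{supp}\pi}N_{z,h}(\xi)^2\Bigr).
\]
\end{lem}

\begin{proof}
Normalize at \((z,h)\). Then \((f_\pi-s\sigma_h(z))/h\) becomes a subsolution \(f\) of the same form. Its time step is \(s'=s/h\), and its spatial steps have length at most \(C\rho\), where \(\rho=\max\|\xi\|_{z,h}\le1\).

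The bounds for \(U\) and \(DU\) control the integrals of \(\Delta U\), \(\det D^2U\) and \(U_t\) over \(B_R\times[-2,2]\). Since \((U_t)_-\le K+\det D^2U\), they also control the integral of \(|U_t|\). Because \(\pi\) has barycenter \(0\), Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{split}
 f(x,t)={}&\int\!\!\int_0^1(1-\tau)\,\xi^\top D^2U(x+\tau\xi,t+s')\,\xi\,d\tau\,d\pi(\xi)\\
 &+\int_0^{s'}U_t(x,t+\tau)\,d\tau .
\end{split}
\end{equation}
Hence \(\avg_{Q_1(0)}|f|\le C(\rho^2+s')\), and Proposition~\ref{prop:lmp} applies.
\end{proof}

Once a section contains many periods, all larger sections have the same shape.

\begin{prop}\label{prop:shape}
There are universal \(\eps_0,M>0\) with the following property. If \(\|\xi\|_{z,s}\le\eps_0\) for all \(\xi\in[-j,j]^n\), then
\[
 M^{-1}N_{z,s}\le N_{z,h}\le MN_{z,s}\qquad\text{for all }h\ge s .
\]
\end{prop}

\begin{proof}
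We omit \(z\). By convexity, \(N_h\) and \(N_{h'}\) agree up to a factor \(2\) when \(h\le h'\le2h\). It is thus enough to treat \(h=2^is\). By induction on \(i\), we may assume that \(N_h\le2MN_s\). We shall deduce \(cN_s\le N_h\le CN_s\), with \(c,C\) independent of \(M\), provided that \(\eps_0\) and \(M\eps_0\) are universally small. We can then fix \(M\), and afterwards \(\eps_0\).

Let \(\|\xi\|_s=2\), and choose \(k\in j\Z^n\) with \(\|k-\xi\|_s\le\eps_0\). Then \(\|k\|_s\ge1\), so \(\phi_z(k)+\phi_z(-k)\ge s\). If \(\|k\|_h\le1\), apply Lemma~\ref{lem:avg} to the element of \(\mathcal P_0\) with equal masses at \(\pm k\); this gives \(s\le CN_h(k)^2\). Otherwise \(N_h(k)^2\ge h\ge s\). In both cases
\[
 N_h(\xi)\ge N_h(k)-2M\eps_0\sqrt s\ge c\sqrt s .
\]
Thus \(N_h\ge cN_s\).

Next take \(\pi\in\mathcal P_s\) supported in \([-j,j]^n\). On its support, \(\|\xi\|_h\le\eps_0\) and \(N_h(\xi)^2\le4M^2\eps_0^2s\le s\). By \eqref{eq:speed}, \eqref{eq:sub} and Lemma~\ref{lem:avg},
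\[
 s\sigma_s-Cs\le f_\pi(z)\le s\sigma_h+Cs .
\]
So the unit ball of \(N_h\) lies in a universal multiple of the unit ball of \(N_s\), and has at least a universal fraction of its volume. Being convex and symmetric, it contains a universal multiple of that ball. This is the bound \(N_h\le CN_s\).
\end{proof}

For \(z=(x,0)\), the definition of \(U\) and \eqref{eq:speed} give
\begin{equation}\label{eq:w}
 w(x)+\phi_z(a)-\tfrac12a\cdot b=U(x,1)-U(x,0)=\sigma_1(z)+O(1),
\end{equation}
with a universal error term. From now until the end of this section \(j=1\), and constants may depend on \(u\) and on the data.

\begin{prop}\label{prop:C2}
We have \(|w|\le C\) and \(C^{-1}I\le D^2u\le CI\) in \(\R^n\).
\end{prop}

\begin{proof}
The sections \(S_s(0)\) exhaust \(\R^n\), so Proposition~\ref{prop:shape} applies at the origin for some \(s\). Thus \(B_{c\sqrt h}\subset S_h(0)\subset B_{C\sqrt h}\) for large \(h\). Fix \(z=(x,0)\). By Lemma~\ref{lem:engulf}, the same inclusions hold for \(S_h(z)\), with constants independent of \(z\), once \(h\) is large in terms of \(z\). For such \(h\), Lemma~\ref{lem:avg} with \(s=0\) and \(s=1\), together with \eqref{eq:sub}, gives
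\[
 \phi_z(\pm e_i)\le C\quad(1\le i\le n),\qquad U(x,1)-U(x,0)\le C .
\]
The first bound gives \(B_c\subset S_1(z)\). The second and \eqref{eq:w} give \(|S_1(z)|\le C\). Hence \(B_c\subset S_1(z)\subset B_C\) uniformly in \(x\), and \(|w|\le C\) follows from \eqref{eq:w} and Lemma~\ref{lem:norm}(c).

The density \(e^{V-w}\) is now bounded between positive constants. Caffarelli's \(C^{1,\gamma}\) estimate in \(S_1(z)\) makes it uniformly H\"older continuous. His \(C^{2,\gamma}\) estimate then bounds \(D^2u\) above, and the lower bound on the determinant bounds \(D^2u\) below.
\end{proof}

\subsection{Classification}

Put \(Q_R^+=B_R\times(2R^2,3R^2)\). We use the Krylov--Safonov estimates \cite{KS}, \cite[Chapter~VII]{Lieb}, with time reversed. Let \(B^{ij}\) be uniformly elliptic, and let \(F\ge0\) satisfy \(F_t+B^{ij}F_{ij}\le0\) in \(\R^{n+1}\). Then there are \(\nu,C>0\), independent of \(R\), such that
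\begin{equation}\label{eq:harnack}
 \Bigl(\avg_{Q_R^+}F^\nu\Bigr)^{1/\nu}\le C\inf_{B_R\times(-R^2,R^2)}F .
\end{equation}
If \(F\) is a solution, the left side may be replaced by \(\sup_{Q_R^+}F\).

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
The implications (iii)\(\Rightarrow\)(ii)\(\Rightarrow\)(i) are immediate. Assume (i). By Proposition~\ref{prop:C2}, \(L\) is uniformly parabolic, and \(U_t\) and \(D^2U\) are bounded. Along a sequence \(R\to\infty\),
\[
 \avg_{Q_R^+}D^2U\to A>0,\qquad\avg_{Q_R^+}U_t\to\bar w .
\]
Since \(D^2U\,a-b=DU_t\) and \(U_t\) is bounded, the divergence theorem gives \(Aa=b\). Choose \(\ell\) with \(a\cdot\ell=\bar w\). This is possible also when \(a=0\), for then \(b=0\) and \(U_t=0\). Set
\[
 v(x)=u(x)-\tfrac12x^\top Ax-\ell\cdot x .
\]

Let \(s\in\R\) and \(\pi\in\mathcal P_s\). Formula \eqref{eq:taylor} shows that \(f_\pi\) is bounded. Applying \eqref{eq:harnack} to \(\sup f_\pi-f_\pi\), we get \(\avg_{Q_R^+}f_\pi\to\sup f_\pi\). A fixed translation changes the average of a bounded function over \(Q_R^+\) by \(o(1)\). Hence \eqref{eq:taylor} yields
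\[
 \sup f_\pi=s\bar w+\tfrac12\int\xi^\top A\xi\,d\pi .
\]
Since \(v(x+ta)=U(x,t)-\frac12x^\top Ax-\ell\cdot x-t\bar w\), it follows that
\begin{equation}\label{eq:concave}
 \int v(x+k)\,d\rho(k)\le v(x)\qquad(x\in\R^n)
\end{equation}
for every finitely supported probability measure \(\rho\) on \(\Z^n\) with barycenter in \(\R a\).

Because \(D^2v\) is bounded, \(|v(x+y)-\int v(x+k)\,d\rho|\le C\) whenever \(\rho\) has barycenter \(y\) and is supported on the vertices of a unit cube. Taking \(y=\pm ta\) in \eqref{eq:concave}, we obtain
\begin{equation}\label{eq:line}
 |v(x+ta)-v(x)|\le C\qquad\text{for all }x,t .
\end{equation}
Let \(\hat v\) be the concave envelope of \(v|_{\Z^n}\). By \eqref{eq:concave}, \(\hat v(0)=v(0)\), so \(\hat v\) is finite everywhere. If \(p\) is a supergradient of \(\hat v\) at \(0\), then \(v\le\hat v+C\le p\cdot x+C'\). By \eqref{eq:line}, \(p\cdot a=0\). Replacing \(\ell\) by \(\ell+p\), we may assume that \(v\) is bounded above.

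Next let \(H_R(x,t)=R^{-2}v(Rx+R^2ta)\). By \eqref{eq:line} and the Hessian bound, along a subsequence \(H_R\) converges uniformly on \(B_1\times\R\) to a \(C^{1,1}\) function \(v_\infty(x)\), which vanishes to first order at \(0\). Inequality \eqref{eq:concave}, with equal masses at \(\pm k\), shows that \(v_\infty\) is concave. Moreover,
\[
 \avg_{B_1}D^2v_\infty=\lim\avg_{Q_R^+}(D^2U-A)=0 .
\]
Therefore \(v_\infty=0\) in \(B_1\).

Finally put \(G(x,t)=(v-\psi_A)(x+ta)\). Subtracting the logarithm of \eqref{eq:cell} from that of \eqref{eq:main} gives
\[
 G_t+B^{ij}G_{ij}=\delta:=c_A-a\cdot\ell ,
\]
where \(B^{ij}\) is uniformly elliptic. The functions \(G_R=R^{-2}G(Rx,R^2t)\) satisfy equations of the same form, with the same \(\delta\), and tend to zero uniformly on \(B_1\times\R\). For \(\eta>0\) and large \(R\), each of \(\pm G_R-\eta(|x|^2+t^2)\) has an interior maximum in the unit ball. Evaluating the equation there gives \(|\delta|\le C\eta\). Thus \(\delta=0\).

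The Harnack inequality for \(\sup G-G\) shows that \(\sup_{Q_R^+}(\sup G-G)\to0\). By \eqref{eq:line}, \(G\) is then bounded. The same argument now applies to \(G-\inf G\), so \(\sup G=\inf G\). This proves (iii).
\end{proof}

\section{Existence for positive coupling}\label{sec:exist}

We approximate \(V\) by periodic functions and select the quadratic part of the corrector so that the unit section stays round. Selecting solutions by a topological argument of this kind is the idea of Chou and Wang \cite{CW}.

\begin{prop}\label{prop:exist}
If \(a\cdot b>0\) and \(V\in L^\infty(\R^n)\), then \eqref{eq:main} has an entire solution.
\end{prop}

\begin{proof}
Let \(T\) be a matrix whose columns are a basis of \(b^\perp\) followed by \(a/(a\cdot b)\). Passing to \((a\cdot b)\,u(Tx)\) reduces the problem to \(a=b=e_n\), with a new bounded \(V\). Choose smooth \(j\Z^n\)-periodic functions \(V_j\) with \(|V_j|\le K\) and \(V_j\to V\) almost everywhere.

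Fix \(j\). For a positive definite \((n-1)\times(n-1)\) matrix \(P\), put \(A=\operatorname{diag}(P,1)\). After rescaling, \eqref{eq:cell} provides a \(j\Z^n\)-periodic corrector \(\psi_A\) such that
\[
 u_P=\tfrac12x^\top Ax+c_Ax_n+\psi_A
\]
solves \eqref{eq:main} with \(V_j\). The linearization of \eqref{eq:cell} in \((\psi,c)\) is invertible \cite[Section~3.3]{W}, so \(u_P\) depends continuously on \(P\) in \(C^2_{\rm loc}\). The gradient of \(u_P\) is onto, so all the universal estimates above apply. Write \(\phi,S_h,N_h\) for the quantities attached to \(u_P\) at the origin, and define
\[
 E_h(P)=\frac1h\avg_{S_h\cap\{x_n=0\}}x'\otimes x',\qquad1\le h<\infty .
\]
This is continuous in \((h,P)\). As \(h\to\infty\), it converges locally uniformly to \(E_\infty(P)=\frac2{n+1}P^{-1}\).

We claim that \(E_h(P)=I\) implies
\begin{equation}\label{eq:round}
 B_{c\sqrt h}\subset S_h\subset B_{C\sqrt h}
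\end{equation}
with universal constants. By Lemma~\ref{lem:norm}(a), the slice \(S_h\cap\{x_n=0\}\) is comparable to an ellipsoid centered at \(0\). The condition \(E_h(P)=I\) therefore gives \eqref{eq:round} within \(\{x_n=0\}\). Proposition~\ref{prop:three}, applied to \(u_P\) and \(u_P^*\), gives
\[
 \phi(\pm re_n)\le r^2+C_0r,\qquad\phi^*(\pm re_n)\le r^2+C_0r\qquad(r>0).
\]
Since \(h\ge1\), the first bound gives \(\pm c\sqrt h\,e_n\in S_h\). The second, with \(r=\sqrt h\), gives \(|x_n|\le C\sqrt h\) on \(S_h\). The inner inclusion in \eqref{eq:round} follows by convexity. For the outer one, join \(x\in S_h\) to the point \(\pm c\sqrt h\,e_n\) on the opposite side of \(\{x_n=0\}\). This segment meets the slice at \(\lambda x'\) with \(\lambda\ge c\), so \(|x'|\le C\sqrt h\).

By \eqref{eq:round} and Lemma~\ref{lem:norm}(c), the hypothesis of Proposition~\ref{prop:shape} holds with \(s=C_jh\), where \(C_j\) depends only on \(j,n,K\). Also \(N_s\) is comparable to the Euclidean norm, with constants depending only on \(j,n,K\). Since \(N_{h'}(\xi)^2\to\frac12\xi^\top A\xi\) as \(h'\to\infty\), that proposition confines \(P\) to a compact subset of the positive definite cone, independent of \(h\).

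Take a relatively compact open subset of the cone that contains this compact set and \(\frac2{n+1}I\). On it, the Brouwer degree of \(E_h\) at \(I\) is independent of \(h\in[1,\infty]\), and it equals \(\pm1\) for \(h=\infty\). Hence \(E_1(P_j)=I\) for some \(P_j\), and \eqref{eq:round} holds with \(h=1\). When \(n=1\) there is no parameter \(P\), and the bounds in the direction \(e_n\) give \eqref{eq:round} directly.

Let \(\phi_j\) and \(w_j\) belong to the solution so obtained. By Lemma~\ref{lem:norm}(c) and \eqref{eq:w}, the functions \(\phi_j\) are locally uniformly bounded and \(|w_j(0)|\le C\). The functions \(u_j=\phi_j+w_j(0)x_n\) solve \eqref{eq:main} with \(V_j\). A subsequence converges locally uniformly to a convex function \(u\). The gradients are locally uniformly bounded and converge almost everywhere, and \(\mu_{u_j}\to\mu_u\) weakly. By dominated convergence, \(u\) solves \eqref{eq:main}.
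\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solv}]
Combine Propositions~\ref{prop:nonex} and~\ref{prop:exist}.
\end{proof}

\end{document}
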